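\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\hfill$\square$\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sol}{\mathrm{sol}}

\title{Approximating Maximum Cliques in Segment and Ray Graphs under Grounded or Stabbed Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a maximum clique can be approximated in the intersection graph of $n$ segments or rays in the plane. Keil and Mondal proved that the exact problem is NP-hard for upward rays, grounded segments, and stabbed unit-length segments. We show that the stabbed and grounded settings behave very differently under approximation.
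\begin{itemize}
\item For stabbed unit-length segments, every constant approximation ratio is NP-hard, and the Exponential Time Hypothesis excludes the ratio $n^{c/\log\log n}$ for some $c>0$. For rays, the problem is APX-hard.
\item For arbitrary segments, we give a polynomial-time $n^{O(1/\log\log n)}$-approximation. Under the same hypothesis, the best ratio for segment graphs is therefore $n^{\Theta(1/\log\log n)}$.
\item For upward rays and grounded segments, we give a quasi-polynomial-time approximation scheme and an exact $n^{O(\sqrt{\omega})}$-time algorithm, where $\omega$ is the clique number. These two cases are thus not APX-hard unless NP has quasi-polynomial-time algorithms.
\end{itemize}
\end{abstract}

\section{Introduction}
Given a family of segments or rays in $\mathbb{R}^2$, the maximum clique problem asks for a largest subfamily whose members pairwise intersect. We write $\omega$ for the size of such a subfamily and $\alpha(G)$ for the independence number of a graph $G$. In our algorithms and in our hardness results, the input is the family itself, given with rational coordinates.

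\smallskip\noindent
{\bf Intersection Graphs of Segments.} Kratochv\'il and Ne\v{s}et\v{r}il~\cite{KN} asked for the complexity of this problem in 1990. Cabello, Cardinal, and Langerman~\cite{CCL} proved it NP-hard, already for rays. They reduce from independent set in planar graphs, which gives no constant gap, and we know of no earlier hardness of approximation for segments. The previous approximation algorithms come from Fox and Pach~\cite{FP}. Their ratio for cliques is reported as $n^{1-\epsilon}$ for some $\epsilon>0$ in~\cite{KM}, while~\cite{CCL} remarks that their technique yields $n^{\epsilon}$ for every fixed $\epsilon>0$.

\smallskip\noindent
{\bf Grounded and Stabbed Settings.} Segments are \emph{grounded} if they lie above a horizontal line and each has an endpoint on it. They are \emph{stabbed} if some line meets all of them. Grounded segments and upward rays define the same graphs~\cite{CFMTV}. Middendorf and Pfeiffer~\cite{MP} solved the grounded case when the free endpoints have a bounded number of heights. Keil and Mondal~\cite{KM} proved NP-hardness for upward rays, and deduced it for grounded segments and for stabbed unit-length segments. They also gave an $O(n^{3/4})$-approximation for grounded segments, and asked whether the problem on upward rays is APX-hard or has a PTAS.

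\smallskip\noindent
{\bf Graphs of Bounded Twin-Width.} Our bounds have close relatives for independent sets in graphs of bounded twin-width. There, Berg\'e, Bonnet, D\'epr\'es, and Watrigant~\cite{BBDW} obtained the ratio $n^{O(1/\log\log n)}$ by a recursion that loses a constant factor per level. Bonnet, Dumas, and Duron~\cite{BDD} excluded the ratio $n^{c/(\log\log n)^2}$ under the Exponential Time Hypothesis (ETH), by taking lexicographic powers of long subdivisions. We borrow both the shape of the recursion and the use of powers.

\smallskip\noindent
{\bf Contributions.} We strengthen the hardness theorem of~\cite{KM} for stabbed unit-length segments to an inapproximability bound that is optimal up to the constant in the exponent. As in~\cite{CCL,KM}, we represent the complement of a subdivided graph by placing the origins of rays along convex chains formed by other rays. The new point is that six bundles of rays can represent any graph made of a bounded number of order-preserving matchings, after a bounded number of subdivisions per edge. We prove that independent set is APX-hard on such graphs.

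The matching algorithm rests on a splitting lemma. A constant fraction of any clique can be placed in many regions of constant complexity so that segments from different regions always intersect. The lemma comes from four outerplanar triangulations associated with the clique, which are related to the horizon trees of Edelsbrunner and Guibas~\cite{EG}. For upward rays only two triangulations are needed, and their union is planar. This lets us guess separators in the manner of~\cite{AHW,MaP}. We thereby rule out the APX-hardness alternative in the question of~\cite{KM}, unless NP has quasi-polynomial-time algorithms. We do not obtain a PTAS for upward rays. The table lists our results.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Objects & Hardness (Th.~\ref{thm:hard}) & Algorithms\\ \hline
Segments, or stabbed & every constant ratio is NP-hard; & ratio $n^{O(1/\log\log n)}$ in\\
unit-length segments & no ratio $n^{c/\log\log n}$ under ETH & polynomial time, Th.~\ref{thm:approx}\\ \hline
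Rays & APX-hard & ratio $2+\epsilon$ in quasi-\\
 & & polynomial time, Th.~\ref{thm:up}\\ \hline
Upward rays, & (NP-hard by~\cite{KM}) & QPTAS, and exact in\\
grounded segments & & $n^{O(\sqrt\omega)}$ time, Th.~\ref{thm:up}\\ \hline
\end{tabular}
\end{center}

\section{Hardness of Approximation for Rays and Stabbed Unit-Length Segments}
This section proves the lower bounds. We start from a gap version of independent set on a restricted class of graphs, and represent the complements of their subdivisions by rays. We then shrink the representation so that it can be substituted into itself, which amplifies the gap.

\subsection{Monotone Graphs and Their Subdivisions}\label{sec:mono}
A graph on $[n]=\{1,\dots,n\}$ is \emph{$m$-monotone} if it is given by partial maps $\psi_1,\dots,\psi_m$ from $[n]$ to $[n]$, each strictly increasing and without fixed points, and its edges are the pairs $\{v,\psi_i(v)\}$.

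\begin{lemma}\label{lem:gap}
There are constants $m$ and $\epsilon>0$ and a polynomial-time algorithm that turns a 3-CNF formula into an $m$-monotone graph $G$ on $n$ vertices and an integer $k\ge\epsilon n$ with the following property. If the formula is satisfiable, then $\alpha(G)=k$. Otherwise $\alpha(G)\le(1-\epsilon)k$.
\end{lemma}
The proof is given in Appendix~\ref{app:pcp}. It builds a probabilistically checkable proof whose queries are cyclic shifts of one another, and then reduces degrees with monotone expanders.

Let $G$ be $m$-monotone and put $N=mn$. Let $E$ be the set of all pairs $((i-1)n+v,\,(i-1)n+\psi_i(v))$. Then $E$ is a single strictly increasing partial map on $[N]$. We define $G^*$ to be the union of the paths
\[
X_tP_tY_t\quad(t\in[N]),\qquad Y_tQ_tX_{t+n}\quad(t\in[N-n]),\qquad X_sX'_eU_eD_eY'_eY_t\quad(e=(s,t)\in E).
\]
Suppose a vertex has degree two and its neighbors are nonadjacent. Deleting it and identifying its neighbors lowers $\alpha$ by exactly one. Doing this at every $P_t$ and $Q_t$ leaves $G$, possibly with parallel edges, with every edge subdivided four times. Hence
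\begin{equation}\label{eq:alpha}
\alpha(G^*)=\alpha(G)+(2m-1)n+2|E|.
\end{equation}
The added term is $O(k)$, so the gap of Lemma~\ref{lem:gap} remains a constant for $G^*$.

\subsection{Computing a Ray Representation of $\overline{G^*}$}
The \emph{height} of a point is its $y$-coordinate, and the \emph{slope} of a line means $dx/dy$. Let $C$ be a sufficiently large constant and put $w=CN^3$.

\begin{lemma}\label{lem:rays}
For every integer $h\ge w$, one can compute a representation of $\overline{G^*}$ by upward and downward rays, with $O(\log h)$-bit rational coordinates, that has the following properties.
\begin{enumerate}
\item[(a)] Intersecting rays cross at a point that is interior to both and has height in $[1-w,h+1]$.
\item[(b)] Upward rays start at heights in $[-w,3]$, and downward rays at heights in $[h-1,h+1]$.
\end{enumerate}
\end{lemma}
The rest of this subsection proves the lemma. Implied constants do not depend on $C$.

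\subsubsection{Construction of the Skeleton}
The rays form six \emph{bundles}. A bundle $\A$ stays close to a \emph{skeleton line} of slope $a_\A$, and its members cross each other near a point $(x_\A,y_\A)$, its \emph{focus}. Each bundle has a \emph{feeder}, which is another bundle whose skeleton line passes through this focus.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Bundle & Members & Skeleton line & Focus & Feeder\\ \hline
$\mathcal X$ & $X_t,X'_e$ & $x=y$ & $(2,2)$ & $\mathcal Q$\\
$\mathcal Y$ & $Y_t,Y'_e$ & $x=-y$ & $(-2,2)$ & $\mathcal P$\\
$\mathcal P$ & $P_t$ & through $(-2,2)$ and $(h,h)$ & $(h,h)$ & $\mathcal X$\\
$\mathcal Q$ & $Q_t$ & through $(2,2)$ and $(-h,h)$ & $(-h,h)$ & $\mathcal Y$\\
$\mathcal U$ & $U_e$ & $x=-1$ & $(-1,-1)$ & $\mathcal X$\\
$\mathcal D$ & $D_e$ & $x=1$ & $(1,-1)$ & $\mathcal Y$\\ \hline
\end{tabular}
\end{center}
For a bundle $\A$ with feeder $\B$, let $\kappa_\A=(y_\A-y_\B)/(a_\A-a_\B)$. We have $|y_\A-y_\B|\ge3$ and $|\kappa_\A|\le h^2$ in all cases, and $|\kappa_{\mathcal U}|=|\kappa_{\mathcal D}|=3$. Put $\delta=1/(wh^2)$. Let $\delta_\A=4/w$ for $\A\in\{\mathcal U,\mathcal D\}$, and let $\delta_\A=\delta$ for the other four bundles. We define \emph{local coordinates} $(\eta,\xi)$ at the focus of $\A$ by
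\[
y=y_\A+\delta\kappa_\A\eta,\qquad x=x_\A+a_\A(y-y_\A)+\delta_\A\delta\kappa_\A\xi .
\]
The focus of $\B$ lies on the side $\xi>0$. Indeed, its horizontal offset from the skeleton line of $\A$ is $(a_\A-a_\B)(y_\A-y_\B)$, which has the sign of $\kappa_\A$.

\subsubsection{Construction of the Rays}
Each member $r$ of $\A$ receives an integer $\theta_r$ and a number $c_r$. It lies on the line $\xi=\theta_r\eta+c_r$, that is,
\begin{equation}\label{eq:line}
x=x_\A+(a_\A+\delta_\A\theta_r)(y-y_\A)+\delta_\A\delta\kappa_\A c_r .
\end{equation}
The next table gives $\theta_r$, where $e=(s,t)$. It also gives a ray on which $r$ \emph{lands}, meaning that $r$ will stop just short of it. Finally, it gives an integer $\eta_r$, which equals $\theta_f$ whenever $f$ lands on $r$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$r$ & $X_t$ & $P_t$ & $Y_t$ & $Q_t$ & $X'_e$ & $Y'_e$ & $U_e$ & $D_e$\\ \hline
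$\theta_r$ & $t$ & $-t$ & $t$ & $-t$ & $s$ & $t$ & $-s$ & $-s$\\
lands on & $P_t$ & $Y_t$ & $Q_t$ & $X_{t+n}$ & $U_e$ & $D_e$ & -- & --\\
$\eta_r$ & $n-t$ & $t$ & $-t$ & $t$ & -- & -- & $s$ & $t$\\ \hline
\end{tabular}
\end{center}
For $t>N-n$, the line of $Q_t$ only serves to place the origin of $Y_t$, and is then discarded. We call $X'_e$ the \emph{twin} of $X_s$, and $Y'_e$ the twin of $Y_t$.

Sort the unprimed members of a bundle as $r_1,r_2,\dots$ by increasing $\eta_r$. Then $\theta_r$ strictly decreases. For $\mathcal D$, this holds because $E$ is increasing. Set $c_{r_1}=0$, and choose the other $c_r$ so that the lines of $r_j$ and $r_{j+1}$ meet at $\eta=(\eta_{r_j}+\eta_{r_{j+1}})/2$. Give each twin the value $c_r+1/3$ of its partner $r$. Then all $|c_r|$ are $O(N^2)$, and the following holds.
\begin{quote}
$(*)$ At $\eta=\eta_r$, the value of $\xi$ on every other line of the bundle exceeds its value on the line of $r$ by at least $1/3$.
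\end{quote}

Next let $f$ belong to the feeder $\B$ of $\A$. Rewriting equation~\eqref{eq:line} for $f$ in the local coordinates of $\A$ gives
\[
\eta=\theta_f+\frac{\delta\kappa_\A\theta_f\eta+\delta\kappa_\B c_f-\delta_\A\kappa_\A\xi}{y_\A-y_\B}.
\]
For $|\xi|=O(N^2)$, the line of $f$ therefore satisfies $\eta=\theta_f+O(1/(CN))$. Over such a range of $\eta$, the value of $\xi$ on any line of $\A$ changes by only $O(1/C)$.

If $f$ lands on $r$, we let $f$ be the part of its line on which $\xi\ge\theta_r\eta_r+c_r+1/6$. By $(*)$, this ray misses the line of $r$ and crosses every other line of $\A$. It points toward the focus of its own bundle. Thus the rays $X_t$ and $Y_t$ point downward, and the rays $P_t,Q_t,X'_e,Y'_e$ point upward. Finally, we let $U_e$ and $D_e$ point upward from height $-w$.

\subsubsection{Verification of the Adjacencies}
At every focus, the points with $|\eta|=O(N^2)$ have height within $O(1/C)$ of the height of the focus. This gives~(b). It also shows that each ray of a bundle covers all such heights at its own focus. There are four kinds of pairs to check.

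\emph{Two rays of one bundle.} A twin is parallel to its partner and disjoint from it. Any other two members have different values of $\theta$ and cross at a point with $|\eta|=O(N^2)$.

\emph{A bundle and its feeder.} A ray that lands on the bundle misses exactly its target. The remaining rays of the feeder are the $X'_e$ at $\mathcal P$, the $X_t$ at $\mathcal U$, and their counterparts in $\mathcal Y$. They extend past the focus in both directions and cross the entire bundle.

\emph{The bundles $\mathcal U$ and $\mathcal D$.} The rays $U_e$ and $D_e$ are parallel and disjoint. For $e\ne e'$, the slopes of $U_e$ and $D_{e'}$ differ by at least $4/w$. They therefore cross at a height $y$ with $|y+1|\le 2w/3$.

\emph{The other eight pairs of bundles.} The skeleton lines of $\mathcal{XY}$, $\mathcal{XD}$, and $\mathcal{YU}$ cross at height $0$ or $1$. Those of $\mathcal{PQ}$, $\mathcal{PU}$, $\mathcal{PD}$, $\mathcal{QU}$, and $\mathcal{QD}$ cross at heights in $[7/3,5]$. In each pair the slopes differ by at least $1$. At these heights every line is within $O(1/C)$ of its skeleton line, so all the corresponding rays cross.

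The disjoint pairs are thus exactly the edges of $G^*$, and~(a) holds. This proves Lemma~\ref{lem:rays}.

\subsection{Unit-Length Segments and Gap Amplification}
We call a family of segments \emph{stable} if no endpoint lies on another segment. Suppose a stable family has $b$-bit rational coordinates. Then every endpoint has distance $2^{-O(b)}$ or more from every other segment. Moving all endpoints by less than a third of the least such distance preserves both stability and the intersection graph.

\begin{lemma}\label{lem:unit}
Let $s$ be a unit-length segment and let $0<\rho<1$, both given by $b$-bit rationals. One can compute a stable representation of $\overline{G^*}$ by unit-length segments, with $O(b+\log N)$-bit rational coordinates, in which each segment has its two ends within distance $\rho$ of the two ends of $s$.
\end{lemma}
\begin{proof}
After a rational isometry, $s$ joins $(0,0)$ to $(0,1)$. Apply Lemma~\ref{lem:rays} with $h=\lceil 100w/\rho\rceil$. Shorten each ray to a segment whose vertical extent is any number in $[h+2w,h+4w]$. By (a) and (b), every such choice gives a stable family with the same graph, and all ends have heights within $5w$ of $0$ or $h$.

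Divide all heights by $h+3w$. Multiply all $x$-coordinates by a sufficiently small factor, which can be taken to be $1/\mathrm{poly}(h)$. The rays are now so close to the $y$-axis that cutting them at length one gives a permitted vertical extent, with ends within $\rho/2$ of those of $s$. Rational points are dense on the unit circle. By stability, we can therefore perturb each direction to a rational unit vector with $O(\log h)$ bits before cutting.
\end{proof}

The lemma allows us to substitute the representation into itself, which leads to our main lower bound.

\begin{theorem}\label{thm:hard}
Maximum clique is APX-hard for intersection graphs of rays. For stabbed unit-length segments, it is NP-hard to approximate within any constant factor. Moreover, there is a constant $c>0$ such that, unless ETH fails, it has no polynomial-time $n^{c/\log\log n}$-approximation on $n$ stabbed unit-length segments.
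\end{theorem}
\begin{proof}
Let $H=\overline{G^*}$, where $G$ comes from a formula of size $L$ by Lemma~\ref{lem:gap}. The number $M$ of vertices of $H$ is $L^{O(1)}$. By~\eqref{eq:alpha}, the clique numbers of $H$ in the satisfiable and unsatisfiable cases are separated by a known threshold and a constant factor $\lambda>1$. Lemma~\ref{lem:rays} now gives the statement for rays.

Start with one vertical unit segment and perform $j$ rounds. In each round, replace every segment by the family of Lemma~\ref{lem:unit}, with $\rho$ small enough for the stability of the current family. Two segments from different copies then intersect exactly when the segments they replace do. We obtain a stable family of $n=M^j$ unit-length segments whose graph is the $j$th lexicographic power of $H$. Its clique number is $\omega(H)^j$, so the gap becomes $\lambda^j$. Taking $\rho\le 4^{-i}$ in round $i$ ensures that the line $y=1/2$ stabs the family. Each round multiplies the bit length by a constant, so the final bit length is $2^{O(j)}\log M$. The construction thus takes time polynomial in $n$.

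Constant $j$ gives NP-hardness for every constant ratio. For $j=\lceil\sqrt L\rceil$ we have $n=2^{O(\sqrt L\log L)}$ and $\log M=O(\log\log n)$. Hence
\[
\lambda^j=n^{\log\lambda/\log M}>n^{c/\log\log n}
\]
for a suitable constant $c>0$. A polynomial-time algorithm with this ratio would decide 3-SAT in time $2^{O(\sqrt L\log L)}$, which contradicts ETH and the sparsification lemma.
\end{proof}

\begin{remark}
{\rm An $m$-monotone graph has queue number at most $2m$, and hence bounded twin-width~\cite{TWII}. Lexicographic powers preserve twin-width (see~\cite{BDD}). Lemma~\ref{lem:gap} and the argument above therefore give both lower bounds for independent set on graphs whose twin-width is at most some absolute constant. Both were left open in~\cite{BDD}.}
\end{remark}

\section{Approximation Algorithms and Exact Computation}
We now turn to the upper bounds. We first describe how a few local conditions can certify that two segments intersect. We apply this to arbitrary segments, and then to upward rays.

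\subsection{Chords and Triangulations}
After a rotation, no input segment is horizontal. Let a segment $e$ lie on the line $x=a_ey-b_e$ and cover the heights $[\beta_e,\tau_e]$. Its \emph{dual point} is $p_e=(a_e,b_e)$. In this section, the words left, right, above, below, and slope have their usual meaning in the $(a,b)$-plane. Above and below allow equality, while left and right do not.

If $p_e$ is left of $p_f$, then the two lines cross at a height equal to the slope $\mu$ of $p_ep_f$. The segments therefore intersect if and only if
\[
(C_1)\ \mu\le\tau_e,\qquad (C_2)\ \mu\le\tau_f,\qquad (C_3)\ \mu\ge\beta_e,\qquad (C_4)\ \mu\ge\beta_f .
\]
Reflections in the coordinate axes turn each condition into any other, so we give the definitions for $C_1$ only. Let $\lambda_e$ be the line through $p_e$ with slope $\tau_e$. Then $C_1$ says that $p_f$ is below $\lambda_e$.

Let $R$ be a set of at least two dual points with distinct $a$-coordinates. Add a dummy point $\infty$, which counts as being left of everything and above every line. We close the $a$-axis into a circle at $\infty$, so that $R\cup\{\infty\}$ becomes the vertex set of a polygon.

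A \emph{chord} is a triple $(u,v,\ell)$, where $u\in R\cup\{\infty\}$ is left of $v\in R$, and $\ell$ is a line through $v$ and another point of $R$. We require that $u$ is above $\ell$ and that all points of $R$ right of $u$ are below $\ell$. The ends $u,v$ cut the circle into two open arcs. The arc from $u$ rightward to $v$ is the \emph{span} of the chord. The chord \emph{separates} $e$ from $f$ if $a_e$ and $a_f$ lie in different arcs. A segment $e$ \emph{obeys} the chord if
\begin{enumerate}
\item[($O_1$)] $p_e$ is below $\ell$ whenever $p_e$ is right of $u$, and
\item[($O_2$)] each of $u,v$ that is right of $p_e$ is below $\lambda_e$.
\end{enumerate}
If $R$ consists of dual points of a clique $K$, then every member of $K$ satisfies $O_2$. The members whose dual points are in $R$ also satisfy $O_1$.

\begin{lemma}\label{lem:tri}
The polygon on $R\cup\{\infty\}$ has a triangulation $T(R)$ in which every edge is a chord.
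\end{lemma}
\begin{proof}
Insert the points from right to left, maintaining their upper convex hull $v_1,v_2,\dots$. When $u$ is inserted, let $v_k$ be the last vertex that maximizes the slope from $u$, and join $u$ to $v_1,\dots,v_k$. For $uv_j$ with $j<k$, take the line through $v_j$ and $v_{j+1}$. For $uv_k$, take the line through $u$ and $v_k$. The new hull is $u,v_k,v_{k+1},\dots$, and the part under it is triangulated. At the end, join $\infty$ to each hull vertex, using the line of an incident hull edge.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $p_e$ be left of $p_f$, and let $\chi,\chi'$ be possibly equal edges of $T(R)$ that separate $e$ from $f$. Suppose that the arc of $\chi$ containing $a_e$ is contained in the arc of $\chi'$ containing $a_e$. If $e$ obeys $\chi$ and $f$ obeys $\chi'$, then $e$ and $f$ satisfy $C_1$.
\end{lemma}
\begin{proof}
Write $\chi=(u,v,\ell)$ and $\chi'=(u',v',\ell')$. If $a_e$ is in the span of $\chi$, then $\lambda_e$ is below $\ell$ at $a_e$ and above $\ell$ at $a_v$. Hence it is above $\ell$ on $W=[a_v,+\infty)$. Otherwise $p_e$ is left of $u$, and $O_2$ shows that $\lambda_e$ is above $\ell$ on $W=[a_u,a_v]$. In both cases, every point of $R$ with $a$-coordinate in $W$ is below $\lambda_e$.

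The point $p_f$ is right of $u'$, so it is below $\ell'$. It remains to show that $\lambda_e$ is above $\ell'$ at $a_f$. If $a_f$ is in the span of $\chi'$, then $a_{u'},a_{v'}\in W$. Thus $\lambda_e$ is above $\ell'$ at both ends of this span, and hence throughout it.

Otherwise $a_e$ is in the span of $\chi$, this span is contained in the span of $\chi'$, and $p_f$ is right of $v'$. If $\chi=\chi'$, we are done. If not, then $\ell$ is above $\ell'$ at $v'$, while $\ell$ is below $\ell'$ at some point left of $v'$. That point is $v$ if $v\ne v'$, and $u$ if $v=v'$. Hence $\ell$ is above $\ell'$ to the right of $v'$, and so is $\lambda_e$.
\end{proof}

\subsection{Approximation for Arbitrary Segments}
We identify a segment $e$ with the vector
\[
z_e=(a_e,\ b_e,\ \tau_e,\ \beta_e,\ b_e-\tau_ea_e,\ b_e-\beta_ea_e)\in\mathbb{R}^6 .
\]
Once the position of $a_e$ relative to the ends of a chord is known, obeying the chord amounts to at most three linear inequalities in $z_e$. This is true for each of the four conditions. Half-spaces are closed unless we say otherwise.

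\subsubsection{Splitting a Clique}
\begin{lemma}\label{lem:split}
Let $g\ge1$, and let $K$ be a clique such that no line contains more than $|K|/(400g)$ of its segments. Then there are $g$ disjoint polyhedra in $\mathbb{R}^6$, each an intersection of at most $100$ half-spaces, with two properties. Each contains at least $|K|/(400g)$ members of $K$, and any two segments in different polyhedra intersect.
\end{lemma}
\begin{proof}
Let $R$ be the set of dual points of $K$. Parallel members of $K$ are collinear, so the points of $R$ have distinct $a$-coordinates. Greedily cut $R$ into $200g$ consecutive groups, each carrying at least $|K|/(400g)$ members of $K$.

For each of the four conditions, take the triangulation of Lemma~\ref{lem:tri} and contract every group to a vertex. Contracting a side of a triangulated polygon and merging parallel edges gives a triangulated polygon. We thus obtain four triangulations on the groups and $\infty$, each with fewer than $400g$ edges. For each of their edges, fix one chord that contracts to it. At least $100g$ groups have total degree at most $32$ in the four triangulations. Among these, we can choose $g$ groups that are pairwise nonadjacent in all four.

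The \emph{link edges} of a chosen group $I$ are the edges opposite to $I$ in the triangles that contain it. There are at most $32$ of them, and their chords have no end in $I$. Define the polyhedron of $I$ by requiring that $a_e$ lies between the extreme $a$-coordinates of $I$, and that $e$ obeys the chords of all link edges of $I$. This takes at most $100$ inequalities, and all members of $K$ in the group satisfy them.

Let $e$ and $f$ lie in the polyhedra of two chosen groups $I$ and $J$, and fix one of the four triangulations. Since $I$ and $J$ are nonadjacent, the edges that separate them form a nonempty nested sequence. The first is a link edge of $I$, and the last is a link edge of $J$. Lemma~\ref{lem:cert}, applied to their chords, gives the corresponding condition. All four conditions hold, so $e$ and $f$ intersect.
\end{proof}

\subsubsection{A Dynamic Program over Cells}
Let $S$ be the set of $n$ input segments. A \emph{cell} is a subset of $S$ cut out by at most seven half-spaces of $\mathbb{R}^6$. There are $n^{O(1)}$ cells, and they can be listed in polynomial time. A polytope with $O(1)$ facets is a union of $O(1)$ simplices, and every simplex cuts out a cell. Hence there is a constant $c_0$ such that the intersection of a cell with at most $700$ half-spaces is a union of at most $c_0$ cells. Since $S$ is finite, some of these half-spaces may also be open.

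We cannot afford to guess the half-spaces of Lemma~\ref{lem:split} exactly when $g$ grows with $n$. We replace them using a standard net argument. A \emph{wedge} is the intersection of a closed half-space and an open half-space.

\begin{lemma}\label{lem:net}
Given a cell $Q$ and $r\ge\log n$, one can compute a set $\mathcal H(Q)$ of $r^{O(1)}$ half-spaces in time $(nr)^{O(1)}$ with the following property. Every half-space $H$ contains an intersection $H^-$ of at most seven members of $\mathcal H(Q)$, such that $H\setminus H^-$ is covered by at most seven wedges, each containing at most $|Q|/r$ members of $Q$.
\end{lemma}
\begin{proof}
Wedges cut out $n^{O(1)}$ subsets of $Q$. The greedy algorithm therefore finds a set $Z\subseteq Q$ of size $O(r\log n)$ that meets every wedge with more than $|Q|/r$ members of $Q$.

Write half-spaces as $\{z:w\cdot(1,z)\ge0\}$ with $w\in\mathbb{R}^7$. The hyperplanes $\{w:w\cdot(1,z)=0\}$ for $z\in Z$, together with the coordinate hyperplanes, divide $\mathbb{R}^7$ into pointed cones. Let $\mathcal H(Q)$ correspond to their $O(|Z|^6)$ extreme rays. By Carath\'eodory's theorem, the vector $w$ of $H$ is a nonnegative combination of at most seven extreme rays $w_i$ of the smallest face containing $w$. Let $H^-$ be the intersection of their half-spaces $H_i$. Then $H^-\subseteq H$. For $z\in Z$, the inequality $w\cdot(1,z)\ge0$ implies $w_i\cdot(1,z)\ge0$. Thus each wedge $H\setminus H_i$ misses $Z$.
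\end{proof}

Set
\[
g=\lceil\sqrt{\log n}\,\rceil,\qquad c_1=400\cdot1400\,c_0,\qquad \zeta=\frac{\log c_1}{\log g},\qquad r=\lceil(c_1g)^{1/\zeta}\rceil .
\]
We may assume that $n$ is large enough for $\zeta\le1/2$, and then $r\ge\log n$. A \emph{region} of a cell $Q$ is its intersection with at most $700$ members of $\mathcal H(Q)$. We process the cells by increasing size, and let $\sol(Q)$ be the largest of the following cliques.
\begin{enumerate}
\item A largest clique of $Q$ that is contained in one line. This is an interval graph computation.
\item The clique $\sol(Q')$, for any cell $Q'\subsetneq Q$.
\item A union obtained as follows. Take $g$ disjoint nonempty regions of $Q$ such that segments in different regions always intersect. From each region, take the largest $\sol(Q')$ over the cells $Q'$ contained in it.
\end{enumerate}
Since $r=2^{O(\log^2g)}$, the third option involves only $r^{O(g)}=n^{o(1)}$ tuples of regions. The algorithm therefore runs in polynomial time.

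\begin{lemma}\label{lem:dp}
For every nonempty cell $Q$ and every clique $K\subseteq Q$,
\[
|\sol(Q)|\ \ge\ \frac{|K|^{1-\zeta}}{400g\,|Q|^{\zeta}} .
\]
\end{lemma}
\begin{proof}
We use induction on $|Q|$. Put $k=|K|/(400g)$. If some line contains more than $k$ members of $K$, the first option suffices. Otherwise, take the polyhedra of Lemma~\ref{lem:split} and apply Lemma~\ref{lem:net} to each of their half-spaces. Each polyhedron then contains a region of $Q$, and the rest of the polyhedron's members of $Q$ are covered by at most $700$ wedges.

Suppose that one of these wedges contains more than $k/1400$ members of $K$. Then some cell $Q'\subseteq Q$ inside the wedge contains at least $|K|/(c_1g)$ of them, and $|Q'|\le|Q|/r$. By induction, the second option gives at least the claimed bound multiplied by $r^\zeta/(c_1g)^{1-\zeta}\ge1$.

Otherwise each of the $g$ regions keeps at least $k/2$ members of $K$. It therefore contains a cell with at least $|K|/(c_1g)$ of them. By induction, the third option gives at least the claimed bound multiplied by $g/(c_1g)^{1-\zeta}\ge g^\zeta/c_1=1$.
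\end{proof}

Taking $Q=S$ gives the ratio $400g\,n^{2\zeta}$, where $\zeta=O(1/\log\log n)$. This matches Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:approx}
Given $n$ segments in the plane, one can compute in polynomial time a clique of size at least $\omega/n^{O(1/\log\log n)}$ in their intersection graph.
\end{theorem}

\subsection{Upward Rays and Grounded Segments}
We first normalize the input. Upward rays become grounded segments when we cut them above all origins and crossings and reflect the result. Given grounded segments, we lengthen them slightly at both ends and lower the ground line accordingly. We then rotate collinear segments slightly about their common point on the old ground line. This preserves the graph and makes the ground points distinct. With the ground at $y=0$, the map $(x,y)\mapsto(x/y,-1/y)$ turns the segments into downward rays with distinct values $a_e$. Now $\beta_e=-\infty$, so only $C_1$ and $C_2$ matter.

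A \emph{cut of size $t$} consists of a clique $Z$ of at most $t$ rays, a list of at most $t$ triples $(u,v,\ell)$, and a set of marked gaps. Each triple is specified by dual points of the input or $\infty$, and is read as a chord for $C_1$ or for $C_2$. The \emph{gaps} are the open intervals into which $Z$ divides the $a$-axis. There are $n^{O(t)}$ cuts of size $t$.

A ray outside $Z$ \emph{survives} the cut if it intersects all of $Z$, obeys all listed triples, and does not lie in a marked gap. The \emph{parts} of the cut are the connected components of the disjointness graph of the survivors. Observe that $Z$ together with one clique from each part is always a clique.

\begin{lemma}\label{lem:cut}
Let $K$ be a clique with $|K|\ge2$, and let $t$ be at least a suitable constant $t_0$. There is a cut of size $O(t)$ with $Z\subseteq K$ in which every part contains at most $3|K|/4$ members of $K$. At most $O(|K|\log t/t)$ members of $K\setminus Z$ fail to survive, and all of them survive if $|K|\le t^2$.
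\end{lemma}
\begin{proof}
If $|K|\le t^2$, let $R$ consist of all dual points of $K$, and put $\nu=0$. Otherwise, the $\epsilon$-net theorem~\cite{HW} gives a set $R$ of $t^2$ of these points and a number $\nu=O(\log t/t^2)$ with the following property. An intersection of two open half-planes that misses $R$ contains at most $\nu|K|$ dual points of $K$.

Draw the triangulation for $C_1$ inside the polygon on $R\cup\{\infty\}$, and the one for $C_2$ outside it. Their union is planar. Charge each member of $K$ to its own dual point if that point is in $R$, and otherwise to the nearest vertex on its left. By the planar separator theorem~\cite{LT}, there is a set of $O(t)$ vertices, including $\infty$, whose removal leaves components of charge at most $2|K|/3$.

Let $Z$ be the rays of this separator. List all edges of the two triangulations that have both ends in the separator. By planarity there are $O(t)$ of them. Mark the gaps that contain no point of $R$. Each marked gap and each listed chord eliminates at most $\nu|K|$ members of $K$, which gives the bound on the loss.

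The points of $R$ in an unmarked gap are joined by sides of the polygon, so the gap belongs to one component. At most $\nu|K|$ members of $K$ in the gap are charged to a vertex outside it. The gaps of one component thus contain at most $(2/3+O(t\nu))|K|\le3|K|/4$ members of $K$.

It remains to show that survivors $e,f$ in gaps of different components intersect. Choose points $u,v\in R$ in these two gaps, and fix one of the two triangulations. List in order the edges that separate $u$ from $v$. Consecutive edges lie in a common triangle, the first forms a triangle with $u$, and the last forms one with $v$. If each of them had an end outside the separator, these ends would connect $u$ to $v$. Hence one of them is a listed chord $\chi$, and it separates $e$ from $f$. Lemma~\ref{lem:cert} with $\chi'=\chi$ gives the corresponding condition. Both $C_1$ and $C_2$ follow.
\end{proof}

\begin{theorem}\label{thm:up}
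Given $n$ upward rays or grounded segments, a maximum clique can be computed in time $n^{O(\sqrt\omega)}$. For $0<\epsilon<1$, a $(1+\epsilon)$-approximation can be computed in time $n^{O(t\log n)}$, where $t=\epsilon^{-1}\log n\cdot\log(\epsilon^{-1}\log n)$. For rays in arbitrary directions, a $(2+\epsilon)$-approximation can be computed within the latter bound.
\end{theorem}
\begin{proof}
Fix a parameter $t^*\ge t_0$. A recursive call receives a nonempty set of rays and a bound $k$. If $k<2$, it returns one ray. Otherwise it sets $t=\max\{t_0,\min\{t^*,\lceil\sqrt k\rceil\}\}$ and tries all cuts of the size given by Lemma~\ref{lem:cut}. For each cut it recurses on every part with the bound $3k/4$, and forms the union of $Z$ and the returned cliques. It returns the largest union. The recursion has depth $O(\log k)$. By Lemma~\ref{lem:cut} and induction, for every clique $K$ with $|K|\le k$, the output has at least $(1-O(\log t^*/t^*))^{O(\log k)}|K|$ members. If $t^*\ge\sqrt k$, it has at least $|K|$ members.

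For the approximation, take $k=n$ and $t^*=\Theta(\epsilon^{-1}\log n\cdot\log(\epsilon^{-1}\log n))$. For the exact algorithm, take $t^*=\max\{t_0,k\}$. The values of $t$ along a branch then sum to $O(\sqrt k)$, so the running time is $n^{O(\sqrt k)}$. We try $k=1,2,\dots$ and stop when the output has fewer than $k$ members.

For arbitrary rays, rotate the plane so that none is horizontal. At least half of a maximum clique points upward or at least half points downward. We solve these two instances separately.
\end{proof}

\section{Conclusion}
Under ETH, Theorems~\ref{thm:hard} and~\ref{thm:approx} determine the approximability of maximum clique in segment graphs up to the constant in the exponent. The answer is the same for stabbed unit-length segments. For upward rays, we do not know whether the scheme of Theorem~\ref{thm:up} can be made to run in polynomial time. For general rays, the best ratio achievable in quasi-polynomial time is also open. Finally, our algorithms use the coordinates of the input, and it would be interesting to obtain the same ratios from the graph alone.

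\appendix
\section{Details of Section~\ref{sec:mono}}\label{app:pcp}
We prove Lemma~\ref{lem:gap}. The first two steps follow the composition scheme of Arora et al.~\cite{ALMSS}, with a zero test of the kind used in~\cite{BS}. We arrange them so that all queries are translates of one random point. The third step makes the group of translations cyclic. The last step combines the expander replacement of~\cite{PY} with the graph of~\cite{FGLSS}.

\subsection{Shift Systems}
A \emph{shift system} consists of the following data.
\begin{itemize}
\item A finite abelian group $\Gamma$ and a \emph{key space} $\mathcal K=K_1\times\dots\times K_r$.
\item A bounded number of \emph{tables}, whose entries are strings of $b$ bits. The entries of a table $T$ are indexed by pairs $(\kappa|_T,g)$. Here $g\in\Gamma$, and $\kappa|_T$ is a prefix of $\kappa\in\mathcal K$ whose length depends only on $T$.
\item A list of $a$ \emph{queries}. Query $j$ names a table $T_j$ and a function $s_j:\mathcal K\to\Gamma$.
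\item For each $(\kappa,g)\in\mathcal K\times\Gamma$, a \emph{test}. This is a Boolean circuit of size at most $s$, where $s\ge b$, applied to the $a$ entries $T_j(\kappa|_{T_j},\,g+s_j(\kappa))$.
\end{itemize}
The numbers $r$ and $a$ will always be bounded by absolute constants. The \emph{size} of the system is $|\mathcal K||\Gamma|$. Its \emph{defect} is the least fraction of failed tests over all fillings of the tables. A transformation is \emph{gap-preserving} if it maps defect $0$ to defect $0$, and defect at least $\epsilon$ to defect $\Omega(\epsilon)$. All transformations below run in time polynomial in their input and output.

We use three published results. Two functions are \emph{$\delta$-close} if they differ on at most a $\delta$ fraction of their domain.

\smallskip\noindent
{\bf Low-degree test~\cite{FS}.} There is a constant $c\ge2$ such that the following holds for every field $\F$ with $|\F|\ge cd$. Let $f:\F^n\to\F$, and let $\Lambda_{z,u}$ be univariate polynomials of degree at most $d$. If $\Pr_{z,u,t}[\Lambda_{z,u}(t)\ne f(z+tu)]\le\delta\le1/20$, then $f$ is $2\delta$-close to a polynomial of total degree at most $d$.

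For prime $\F$, the same holds for vector-valued $f$ and $\Lambda$, with $4\delta$ in place of $2\delta$. Indeed, each linear combination $\lambda\cdot f$ is $2\delta$-close to a polynomial $f_\lambda$. The polynomials $f_{\lambda+\lambda'}$ and $f_\lambda+f_{\lambda'}$ agree on more than half of all points, so they are equal. Hence $f_\lambda=\lambda\cdot f^*$ for a vector of polynomials $f^*$. Wherever $f\ne f^*$, a random $\lambda$ detects the difference with probability at least $1/2$.

\smallskip\noindent
{\bf Linearity test~\cite{BLR}.} If $f:\F_2^n\to\F_2$ satisfies $f(u)+f(u')=f(u+u')$ with probability at least $1-\delta$, then $f$ is $O(\delta)$-close to a linear function.

\smallskip\noindent
{\bf Monotone expanders~\cite{BY}.} There is a constant $c>0$ such that, for every $n$, one can construct in polynomial time $O(1)$ strictly increasing partial maps on $[n]$ with the following property. In the graph they define, every set $S$ of at most $n/2$ vertices has at least $c|S|$ neighbors outside $S$. (For bounded $n$, use the complete graph.)

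\subsection{Reducing the Circuit Size}
\begin{lemma}\label{lem:rm}
There is a gap-preserving transformation that multiplies the size by $\mathrm{poly}(s)$ and reduces the circuit size to $\mathrm{polylog}(s)$. It replaces $\Gamma$ by $\Gamma\times\F^{2M}$, where $\F$ is a prime field of order $\mathrm{polylog}(s)$ and $M=O(\log s/\log\log s)$.
\end{lemma}
\begin{proof}
Express the circuit of each test as a system of constraints on pairs of variables over an alphabet $\Sigma$ of constant size. There is one variable per gate, which holds the inputs and the output of the gate. There are also $b$ \emph{input variables}, the $i$th of which holds the $i$th bits of the $a$ entries.

Let $H=\{0,\dots,\lceil\log s\rceil-1\}$. Index the variables by $H^M$, adding unconstrained variables if necessary, so that the input variables have the same positions in all tests. Let $d$ be a sufficiently large constant times $M|H|$, and let $|\F|$ be a prime of order a sufficiently large constant times $d$. Then $|\F|^M=\mathrm{poly}(s)$. We regard $H$, $\Sigma$, and $\{0,1\}\subseteq\Sigma$ as subsets of $\F$, and write $z=(x,y)\in\F^M\times\F^M$.

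\emph{Encoding.} Encode an old entry $v$ by a polynomial $B_v(x,y)$ whose value at each input position $y$ is the corresponding bit of $v$, independently of $x$, and which is zero on the rest of the grid. For a test that reads $v_1,\dots,v_a$, extend a satisfying assignment $H^M\to\Sigma$ to a polynomial $A$. These polynomials have degree less than $|H|$ in each variable. Put $A_1(x,y)=A(x)$, $A_2(x,y)=A(y)$, and $W=(A_1,A_2,B_{v_1},\dots,B_{v_a})$.

For a grid point $z=(x,y)\in H^{2M}$, let $R_z\subseteq\Sigma^{a+2}$ be the set of tuples that satisfy three requirements:
\begin{itemize}
\item the first two coordinates satisfy the constraints on the variables $x$ and $y$;
\item they are equal if $x=y$;
\item if $y$ is an input position, then the last $a$ coordinates are the bits held by the second.
\end{itemize}
The set $R_z$ is the common zero set of $a+3$ polynomials of constant degree. Of these, $a+2$ force the coordinates into $\Sigma$, and the last interpolates the indicator of $\Sigma^{a+2}\setminus R_z$. Interpolating their coefficients over the grid gives polynomials $\Psi_k(z,\cdot)$ for $k\le a+3$, of degree less than $|H|$ in each $z_i$. Each $\Psi_k(z,W(z))$ vanishes on the grid. By~\cite{Alon}, there are polynomials $Q_{k,i}$ of degree at most $d$ with
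\begin{equation}\label{eq:zero}
\Psi_k(z,W(z))=\sum_{i=1}^{2M}Q_{k,i}(z)\prod_{\eta\in H}(z_i-\eta).
\end{equation}

\emph{The new system.} Append two keys $u=(u',u'')\in\F^{2M}$ and $t\in\F$. For each old table, a new table with the same prefix stores $B_v(z)$ at the group element $(g,z)$, where $v$ is the old entry at $g$. A table with prefix $\kappa$ stores the values $A_1(z),A_2(z),Q_{k,i}(z)$ of the old test $(\kappa,g)$ at $(g,z)$. Let $\Phi$ be the vector consisting of $W$ and all $Q_{k,i}$ for this test. A last table, with prefix $(\kappa,u)$, stores at $(g,z)$ the coefficients of the degree-$d$ restriction $\Lambda_{z,u}(t)=\Phi(z+tu)$. Arbitrary bit strings are read as vectors over $\F$ in some fixed way. The new test checks that
\begin{enumerate}
\item[(i)] $\Lambda_{z,u}(t)=\Phi(z+tu)$,
\item[(ii)] $A_1(z)=A_1(z+(0,u''))$ and $A_2(z)=A_2(z+(u',0))$, and
\item[(iii)] the equations~\eqref{eq:zero} hold at $z$.
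\end{enumerate}
It makes $O(a)$ queries, and all their shifts depend only on the keys. With $z$, $t$, and the coefficients of $\Psi_k(z,\cdot)$ built in, its circuit has size $\mathrm{polylog}(s)$. The encoding above shows that defect $0$ is preserved.

\emph{Soundness.} Take any filling of the new tables. Decode an old entry $v$ by taking a polynomial of degree at most $d$ closest to $B_v$, and reading its values at the points $(0,y)$ for the input positions $y$. Values other than bits are read as $0$.

Suppose that at most a $\delta$ fraction of the new tests belonging to an old test fail, where $\delta$ is a small constant. By (i), $\Phi$ is $4\delta$-close to a vector $\Phi^*$ of polynomials of degree at most $d$. Its components include the polynomials used in decoding. Every queried point is uniformly distributed, so $\Phi^*$ satisfies (ii) and (iii) with probability $1-O(\delta)$. These are polynomial equations of degree $O(d)$. By the Schwartz--Zippel lemma, they hold identically.

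Thus, for $\Phi^*$, the component $A_1$ depends only on $x$, the component $A_2$ depends only on $y$, and $W(z)\in R_z$ on the whole grid. The diagonal shows that $A_1$ and $A_2$ give the same assignment. It satisfies all constraints, and its input variables hold the decoded entries. Hence the old test accepts these entries. A defect of at least $\epsilon$ therefore becomes a defect of at least $\delta\epsilon$.
\end{proof}

\begin{lemma}\label{lem:had}
There is a gap-preserving transformation that multiplies the size by $2^{\mathrm{poly}(s)}$ and produces entries of one bit. It replaces $\Gamma$ by $\Gamma\times\F_2^{\mathrm{poly}(s)}$.
\end{lemma}
\begin{proof}
Using a universal circuit, we may assume that all tests apply one NAND circuit with $k=\mathrm{poly}(s)$ wires. Its inputs are the $a$ entries and a known string that describes the test. This string includes a constant wire $y_0=1$.

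For the vector $y\in\F_2^k$ of wire values, put $Y=y\otimes y$. The correctness of a gate is an equation $Y_{ll}+Y_{ij}+Y_{00}=0$, and acceptance is an equation $Y_{ll}+Y_{00}=0$. Let $V\subseteq\F_2^{k\times k}$ be the span of the coefficient matrices of these equations. It is the same for all tests.

For $z\in\F_2^{k\times k}$, encode an old entry $v$ by $B_v(z)$, the inner product of $v$ with the first $b$ coordinates of $z$. Encode the wire values of a test by $E(z)=\langle Y,z\rangle$. These tables are indexed as in Lemma~\ref{lem:rm}. Append keys $u,u'\in\F_2^{k\times k}$, $\mu,\nu\in\F_2^k$, and $\rho\in V$.

Write $\partial_uf=f(z+u)+f(z)$. Let $\mu_j$ be the vector $\mu$ with all coordinates outside the wires of the $j$th entry set to zero, and define $\mu_0$ likewise for the known string. Let $\hat\mu_j\in\F_2^{k\times k}$ have the $b$ retained bits of $\mu_j$ as its first coordinates, and zeros elsewhere. The new test checks that
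\begin{enumerate}
\item[(i)] $f(z)+f(z+u)+f(z+u')+f(z+u+u')=0$ for $f=E,B_{v_1},\dots,B_{v_a}$,
\item[(ii)] $\partial_{\mu\otimes\nu}E=\partial_{\mathrm{diag}\,\mu}E\cdot\partial_{\mathrm{diag}\,\nu}E$ and $\partial_\rho E=0$, and
\item[(iii)] $\partial_{\mathrm{diag}\,\mu_j}E=\partial_{\hat\mu_j}B_{v_j}$ for all $j\ge1$, and $\partial_{\mathrm{diag}\,\mu_0}E$ is the inner product of $\mu_0$ with the known string.
\end{enumerate}
All shifts depend only on the keys, and the encoding of a valid filling passes every test.

For soundness, decode each $v$ from the linear part of an affine function closest to $B_v$. Suppose that at most a small constant fraction $\delta$ of the new tests belonging to an old test fail. Fixing a suitable $z$ in (i) and applying the linearity test shows that each $f$ is $O(\delta)$-close to an affine function. For every fixed $u$, the value $\partial_uf$ then equals the linear part of that function at $u$ with probability $1-O(\delta)$ over $z$.

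Let $Y$ be the linear part for $E$, and let $y$ be its diagonal. If $Y\ne y\otimes y$, then (ii) fails with probability at least $1/4-O(\delta)$. If $Y$ violates an equation, or if $y$ disagrees with a decoded entry or with the known string, then (ii) or (iii) fails with probability at least $1/2-O(\delta)$. None of this can happen for small $\delta$. Thus $y$ is an accepting computation on the decoded entries.
\end{proof}

\subsection{Passing to a Cyclic Group}
\begin{lemma}\label{lem:cyc}
Fix $\epsilon>0$. A shift system over $\Gamma=\mathbb{Z}_{q_1}\times\dots\times\mathbb{Z}_{q_D}$ with $D\ge2$ can be transformed into one over a cyclic group, with the same entry length and with size larger by a factor $D^{O(D)}$. Defect $0$ is preserved, and defect at least $\epsilon$ becomes defect at least $\epsilon/4$.
\end{lemma}
\begin{proof}
Let $w=\lceil2aD/\epsilon\rceil$ and $L=2Dw$. For $g\in\Gamma$, let $\bar g\in\prod_i\{0,\dots,q_i-1\}$ be its representative. Write $q\circ\beta=(q_1\beta_1,\dots,q_D\beta_D)$. Every point $X$ of the box $\Omega=\prod_i\{0,\dots,q_iL-1\}$ has a unique form $X=q\circ\beta+\bar g$ with $\beta\in\{0,\dots,L-1\}^D$. Mixed-radix numbering is a linear map $\mathbb{Z}^D\to\mathbb{Z}$ that identifies $\Omega$ with the new group $\mathbb{Z}_{|\Omega|}$. Under this map, translations within the box become cyclic shifts.

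Keep the tables and their prefixes, and append keys $\nu_1,\dots,\nu_a\in\{0,\dots,w-1\}^D$. Query $j$ gets the shift $\overline{s_j(\kappa)}+q\circ\nu_j$. There is one exception: queries with the same table and the same value $s_j(\kappa)$ all use the vector $\nu_j$ of the first of them.

Call $\beta$ \emph{good} if all its coordinates are less than $L-w$. At least half of all $\beta$ are good. If $\beta$ is good, all queries from $X$ stay inside the box, and the new test applies the circuit of the old test $(\kappa,g)$. Otherwise it accepts. Extending a valid old filling periodically gives a valid new filling.

For soundness, fix a new filling and a good $\beta$. Define a random old filling by copying the entry at $g$ from the position $q\circ(\beta+\nu)+\bar g$. Here $\nu\in\{0,\dots,w-1\}^D$ is chosen uniformly and independently for every entry. This filling fails at least an $\epsilon$ fraction of the old tests.

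For fixed $(\kappa,g)$, query $j$ of the new test reads the position
\[
q\circ(\beta+\nu_j+\gamma_j)+\overline{g+s_j(\kappa)},
\]
where $\gamma_j\in\{0,1\}^D$ is a fixed vector of carries. The distributions of $\nu_j+\gamma_j$ and $\nu_j$ have total variation distance at most $D/w$. Queries for the same old entry read the same position, and queries for different entries use independent vectors. Hence the new tests with this $\beta$ fail with probability at least $\epsilon-aD/w\ge\epsilon/2$.
\end{proof}

\subsection{Construction of the Monotone Graph}
\begin{proof}[Proof of Lemma~\ref{lem:gap}]
A formula of size $L$ is a shift system with a trivial group, one entry, and one test. Its defect is $0$ or $1$. Apply Lemma~\ref{lem:rm} twice, which reduces the circuit size to $\mathrm{poly}(\log\log L)$, and then apply Lemma~\ref{lem:had}. The size is now polynomial in $L$, and the group is a product of $D=O(\log L/\log\log L)$ cyclic groups. Since $D^{O(D)}=\mathrm{poly}(L)$, Lemma~\ref{lem:cyc} gives a system of polynomial size $k=|\mathcal K||\Gamma|$. It has a cyclic group $\Gamma$, entries of one bit, and $a=O(1)$ queries. Its defect is $0$ if the formula is satisfiable, and at least a constant $\epsilon_0>0$ otherwise.

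Order $\mathcal K\times\Gamma$ lexicographically, with $\Gamma$ ordered as $0,1,\dots,|\Gamma|-1$. An \emph{occurrence} is a triple $(j,\kappa,g)$. It stands for query $j$ of the test $(\kappa,g-s_j(\kappa))$, and it reads the entry $T_j(\kappa|_{T_j},g)$. The occurrences of a fixed entry of a table $T$ are indexed by a query $j$ to $T$ and a suffix $\sigma$ that completes the prefix of the entry to a key.

On these occurrences, join $(j,\sigma)$ to $(j',\sigma)$ for all $j'\ne j$. Also join $(j,\sigma)$ to $(j,\psi(\sigma))$ for each map $\psi$ of a monotone expander on the ordered set of suffixes. The resulting graph is the Cartesian product of a clique of bounded size and an expander of bounded degree. It is therefore an expander, with some constant $c'>0$ in place of $c$.

The vertices of $G$ are the triples $(\kappa,g,v)$, where $v\in\{0,1\}^a$ is a list of answers that the test $(\kappa,g)$ accepts and that gives equal answers to queries for the same entry. We order them lexicographically. There are at most $2^ak$ of them. Two vertices are adjacent if they belong to the same test, or if they give different values to two joined occurrences.

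\emph{The graph is $O(1)$-monotone.} Fix two lists $v,v'$, two queries $j,j'$ to the same table, and a map $\psi$ that is an expander map or the identity. There are $O(1)$ such choices, and together they account for all edges. The corresponding pairs of tests are related by the composition of three partial maps on $\mathcal K\times\Gamma$:
\begin{enumerate}
\item the map $(\kappa,g)\mapsto(\kappa,g+s_j(\kappa))$;
\item the map that applies $\psi$ to the suffix of $\kappa$;
\item the map $(\kappa,g)\mapsto(\kappa,g-s_{j'}(\kappa))$.
\end{enumerate}
The second map is strictly increasing. Each of the other two splits into two strictly increasing maps, according to whether the shift wraps around. Hence each choice contributes at most four strictly increasing partial maps on the vertices of $G$.

\emph{The gap.} An independent set contains at most one vertex per test, and a valid filling gives one of size $k$. Conversely, take an independent set of size $(1-\delta)k$. It gives values to all but $a\delta k$ occurrences, and joined occurrences that both have values agree. Fill each entry with the majority value among its occurrences. For each entry, the occurrences with the minority value form at most half of its expander, and their outside neighbors have no value. Hence there are at most $a\delta k/c'$ minority occurrences in total.

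Every failed test either has no vertex in the independent set or contains a minority occurrence. If the formula is unsatisfiable, this gives $\delta(1+a/c')\ge\epsilon_0$. The lemma follows with $\epsilon=\min\{2^{-a},\ \epsilon_0/(1+a/c')\}$.
\end{proof}

\end{document}
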